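\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[linesnumbered,ruled,vlined,algo2e]{algorithm2e}
\usepackage[unicode=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\code}[1]{\textnormal{\texttt{#1}}}
\newcommand{\Initialize}{\code{Initialize}}
\newcommand{\TreesOrCycle}{\code{TreesOrCycle}}
\newcommand{\Offer}{\code{Offer}}
\newcommand{\ShortCycle}{\code{ShortCycle}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ot}{\tilde{O}}

\begin{document}

\title{Simpler girth approximation in weighted undirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an undirected graph $G=(V,E,\ell)$ with $n$ vertices, $m$ edges, positive real
edge lengths and girth~$g$. Kadria, Roditty, Sidford, Vassilevska Williams and
Zwick~\cite{KRS23} proved that, for every integer $k\ge1$, a cycle of length at most
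$\frac{4k}{3}g$ can be found in $O(kn^{1+1/k}\log n+m\log n)$ expected time. We give a
short, self-contained proof of this theorem. Our algorithm does without Spira's algorithm,
sorted adjacency lists and range searching, and a single short argument replaces the two
inductions of the original analysis. As a by-product, the term $m\log n$ drops to
$m\cdot\min\{k,\log n\}$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The \emph{girth} of a graph, the length of its shortest cycle, is among its most basic
parameters, and algorithms for it go back at least to Itai and Rodeh~\cite{IR78}. In
weighted graphs, computing it exactly is equivalent to All-Pairs Shortest Paths under
subcubic reductions~\cite{VW18}. Much of the work on the problem therefore trades accuracy
for speed.

For undirected graphs with integer lengths in $[1,M]$, Lingas and Lundell~\cite{LL09} gave
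a $2$-approximation in $\Ot(n^2\log M)$ time. Roditty and Tov~\cite{RT13} lowered the ratio
to $4/3$ in the same time, and Ducoffe~\cite{Duc21} obtained ratio~$2$ in
$\Ot(m+n^{5/3}\operatorname{polylog}M)$ time. The first general trade-off, ratio $2k$ in
$O((m+n^{1+1/k}\log n)\log(nM))$ time, is due to Kadria et al.~\cite{KRS22}. The same
authors~\cite{KRS23} then reached ratio $4k/3$, for real lengths, in
$O(kn^{1+1/k}\log n+m\log n)$ expected time. Their theorem has since been extended in two
directions. Kadria, Roditty and Vassilevska Williams~\cite{KRV26} allowed half-integer
values of~$k$, and Kadria~\cite{Kad26} gave a deterministic version that runs in
$O((m+n^{1+1/k})k\log n)$ time. (For larger approximation ratios, see also
Yablon~\cite{Yab26}.)

The proof in~\cite{KRS23} has two demanding parts. The first is a procedure that searches
one Thorup--Zwick cluster~\cite{TZ05} at a time with Spira's algorithm~\cite{Spi73}. It must
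list edges by length while skipping those that leave the cluster, and for this it keeps a
range-searching structure for every vertex and every level~\cite[Section~3]{KRS23}. The
second is the bound on the ratio, which takes one induction when every edge of a shortest
cycle has length at most $g/3$, and a different, longer one
otherwise~\cite[Lemmas~6--9]{KRS23}. Both extensions call the same search procedure, and
\cite{Kad26} also invokes the original analysis. This leads to the following question:
\begin{center}
\emph{Can the $4k/3$ trade-off be obtained with textbook data structures\\
and with one argument that covers all cycles?}
\end{center}
We show that it can, by proving the following form of the main theorem of~\cite{KRS23}.

\begin{restatable}[Girth approximation]{theorem}{mainthm}\label{thm:main}
There is a randomized algorithm that, given an integer $k\ge1$ and an undirected graph
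$G=(V,E,\ell)$ with $\ell:E\to(0,\infty)$ and unknown girth $g<\infty$, always returns a
cycle of length at most $\frac{4k}{3}g$. Its expected running time is
$O(kn^{1+1/k}\log n+m\cdot\min\{k,\log n\})$.
\end{restatable}

The proof rests on two simplifications. First, we grow all the clusters of a level
together, in order of distance, and stop at the first cycle. The searches that reach a
vertex then cross each of its edges in their order of arrival. Once an edge leads out of
the cluster of one search, it does so for all later searches, and it can be discarded in
that direction. One cursor per directed edge thus does the work of the range-searching
structure. Second, we cut a shortest cycle at two vertices into a path of length at most
$2g/3$ and another path that either obeys the same bound or is a single edge. The analysis
only needs to follow these two vertices up the hierarchy.

Several of the tools come from earlier work. The hierarchy, Lemma~\ref{lem:size}, and the
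way a level is chosen for a pair of vertices are due to Thorup and Zwick~\cite{TZ05}. The
rule for pruning edges, the representation of cycles and the final scan of the edges are
from~\cite{KRS23}, whose long-edge case already follows two vertices, the ends of the
longest edge. The closest precursor of our search is in~\cite{Kad26}. Kadria also explores
from many centers at once with a lazy event queue, stops at the first cycle, and charges
two events to each tree edge. He uses this exploration to choose the hierarchy, and
afterwards runs the cluster searches of~\cite{KRS23}. Keeping one candidate per directed
edge is a known device for listing shortest paths; see Jim\'enez and Marzal~\cite{JM99}.
What we add is the analysis based on cutting the cycle, and the observation that a
simultaneous search makes the cluster searches unnecessary. We do not reprove the
extensions of~\cite{KRV26,Kad26}.

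\section{Preliminaries}\label{sec:prelim}

\subsection{Basic concepts}

Throughout, $G=(V,E,\ell)$ is a simple undirected graph with $n$ vertices, $m$ edges and
positive real lengths, which can be added and compared in constant time. Paths and cycles
are simple, while a \emph{walk} may repeat vertices and edges. The length $\ell(W)$ of a
walk counts edges with multiplicity. Each edge $\{v,w\}$ gives two \emph{arcs}, $(v,w)$ and
$(w,v)$. We write $\delta(u,v)$ for the distance between $u$ and~$v$, and
$\delta(v,A)=\min_{a\in A}\delta(v,a)$, with $\delta(v,\emptyset)=\infty$.

We rely on two standard data structures. Hash tables take constant expected time per
operation. Fibonacci heaps~\cite{FT87} with at most $n^2$ items take $O(1)$ amortized time
per insertion and $O(\log n)$ amortized time per extraction of the minimum, and with them
Dijkstra's algorithm runs in $O(m+n\log n)$ time.

\subsection{Initialization and clusters}

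Procedure $\Initialize(G,k)$ samples sets
$V=A_0\supseteq A_1\supseteq\dots\supseteq A_k=\emptyset$. For $1\le i\le k-1$, each vertex
of $A_{i-1}$ enters $A_i$ independently with probability $n^{-1/k}$. For all $i$ and $v$,
the procedure then computes $h_i(v)=\delta(v,A_i)$ and, if this is finite, a vertex
$p_i(v)\in A_i$ nearest to~$v$. One run of Dijkstra's algorithm from each set $A_i$
suffices, so the time is $O(k(m+n\log n))$. Note that $h_0(v)=0$ and $h_k(v)=\infty$.

For $0\le i<k$, the level-$i$ \emph{cluster} of $s\in A_i$ is the set
$\{v\in V\mid\delta(s,v)<h_{i+1}(v)\}$. Let $N_i$ be the total size of the level-$i$
clusters.

\begin{lemma}[\cite{TZ05}]\label{lem:size}
$\EE[N_i]\le n^{1+1/k}$ for every $0\le i<k$.
\end{lemma}

\begin{proof}
For $i=k-1$ we have $\EE[N_i]\le n\,\EE[|A_{k-1}|]=n^{1+1/k}$. For $i<k-1$, fix $A_i$ and a
vertex~$v$, and order $A_i$ by distance from~$v$. If $v$ lies in the cluster of the $j$-th
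vertex, then none of the first $j$ vertices is in~$A_{i+1}$. The expected number of
clusters that contain $v$ is thus at most $\sum_{j\ge1}(1-n^{-1/k})^j\le n^{1/k}$.
\end{proof}

\subsection{Trees and chords}\label{sub:chords}

Let $T_s$ be a tree in $G$ rooted at~$s$. For $v\in T_s$, let $d(s,v)$ be the length of the
path from $s$ to $v$ in~$T_s$. A \emph{chord} of $T_s$ is an edge $\{v,w\}$ of $G$ that is
not in $T_s$ but has both ends in~$T_s$. Its \emph{value} is
\[
  d(s,v)+\ell(v,w)+d(s,w).
\]
A chord and the tree path between its ends form a cycle whose length is at most this value.
We store $d(s,v)$ and the parent of $v$ in a hash table under the key $(s,v)$. Testing
whether a vertex or an edge is in $T_s$ then takes $O(1)$ expected time, and writing down
the cycle of a chord takes $O(n)$ expected time.

\section{Algorithm \texorpdfstring{$\TreesOrCycle$}{TreesOrCycle}}\label{sec:trees}

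Algorithm $\TreesOrCycle(i)$ is given a level $0\le i<k$. It builds a tree $T_s$ for every
root $s\in A_i$, and it has a \emph{stopping time} $\tau_i\in(0,\infty]$, defined below.
The bound on the approximation ratio uses only the following two properties.

\begin{lemma}\label{lem:trees}
When $\TreesOrCycle(i)$ ends, the following hold.
\begin{enumerate}
\item[(a)] If $\tau_i<\infty$, then it has reported a chord of value at most $2\tau_i$.
\item[(b)] Every walk $W$ from a root $s\in A_i$ to a vertex $y$ with
$\ell(W)<\min\{\tau_i,h_{i+1}(y)\}$ is contained in~$T_s$.
\end{enumerate}
\end{lemma}

At the start, each tree consists of its root. The trees may overlap as they grow. A triple
$(s,v,w)$ is a \emph{move} if $v\in T_s$, the pair $\{v,w\}$ is an edge of $G$ that is not
in~$T_s$, and
\begin{equation}\label{eq:move}
  d(s,v)+\ell(v,w)\;<\;h_{i+1}(w).
\end{equation}
The left-hand side of \eqref{eq:move} is the \emph{time} of the triple. The algorithm
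(Algorithm~\ref{alg:trees}) repeatedly takes an earliest move and adds its edge to its
tree. If that edge would close a cycle, it reports the edge and stops instead, and $\tau_i$
is the time of this last move. If it runs out of moves, then $\tau_i=\infty$.

\begin{algorithm2e}[ht]
\DontPrintSemicolon
\caption{$\TreesOrCycle(i)$}\label{alg:trees}
\lFor{$s\in A_i$}{$T_s\gets\{s\}$}
\While{there is a move}{
  $(s,v,w)\gets$ a move of minimum time\;
  \lIf{$w\in T_s$}{report the chord $\{v,w\}$ of $T_s$ and \textbf{stop}}
  add $w$ to $T_s$ as a child of $v$\;
}
\end{algorithm2e}

When a move of time $t$ adds $w$ to $T_s$, we get $d(s,w)=t$. The only new moves have the
form $(s,w,\cdot)$, and their times exceed~$t$. Hence \emph{moves are taken in
non-decreasing order of time}.

\begin{proof}[Proof of Lemma~\ref{lem:trees}]
(a) The last move $(s,v,w)$ has $d(s,v)+\ell(v,w)=\tau_i$. Also $d(s,w)\le\tau_i$, since
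$d(s,w)$ is either $0$ or the time of a move taken earlier.

(b) Suppose not, and let $(v,w)$ be the first step of $W$ whose edge is not in~$T_s$. The
part of $W$ before this step is a walk from $s$ to $v$ in~$T_s$, so its length is at least
$d(s,v)$. The part after it has length at least $\delta(w,y)$. Together with the triangle
inequality, this gives
\[
  d(s,v)+\ell(v,w)\;\le\;\ell(W)-\delta(w,y)\;<\;h_{i+1}(y)-\delta(w,y)\;\le\;h_{i+1}(w).
\]
So when the algorithm ends, $(s,v,w)$ is a move of time at most $\ell(W)<\tau_i$. This
contradicts the definition of~$\tau_i$.
\end{proof}

\subsection{Finding an earliest move}\label{sub:earliest}

\begin{lemma}\label{lem:implementation}
For any fixed hierarchy, $\TreesOrCycle(i)$ can be implemented in $O(n+m+N_i\log n)$
expected time.
\end{lemma}

\begin{proof}
Each vertex $v$ keeps a list $L_v$ of the roots $s$ with $v\in T_s$, in the order in which
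$v$ joined their trees. Since moves are taken in order of time, $L_v$ is sorted by
$d(s,v)$. Each arc $(v,w)$ has a \emph{cursor} into~$L_v$, initially at the first position.
We also keep a Fibonacci heap~$Q$, which is fed by the following operation.
\begin{quote}
$\Offer(v,w)$: If the cursor of $(v,w)$ is past the end of $L_v$, put the arc on a
\emph{waiting list} at~$v$. Otherwise, let $s$ be the root under the cursor. If $(s,v,w)$
satisfies \eqref{eq:move}, insert it into $Q$ with its time as key. If it does not,
\emph{discard} the arc.
\end{quote}
We begin by offering every arc. Whenever a list $L_v$ gains a root, we empty the waiting
list of $v$ and offer its arcs again. While $Q$ is not empty, we extract a triple $(s,v,w)$
of minimum key. If $\{v,w\}$ is not an edge of~$T_s$, we take the triple as the next move
of Algorithm~\ref{alg:trees}. In either case, unless the algorithm has stopped, we then
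advance the cursor of $(v,w)$ by one and call $\Offer(v,w)$. Between these iterations,
every arc is waiting, is discarded, or has exactly one triple in~$Q$.

\emph{Correctness.} Let $(s,v,w)$ be any move that exists at the start of an iteration. The
cursor of $(v,w)$ passes a root only when the tree of that root contains the edge
$\{v,w\}$, so it has not passed~$s$. It therefore points to a root $s'$ with
$d(s',v)\le d(s,v)$, and $(s',v,w)$ satisfies \eqref{eq:move} too. Thus the arc is neither
waiting nor discarded, and $Q$ holds a key no larger than the time of $(s,v,w)$. It follows
that each triple we take is an earliest move, and that no move is left when $Q$ is empty.

\emph{Running time.} A vertex $w$ added to $T_s$ has $\delta(s,w)\le d(s,w)<h_{i+1}(w)$, so
it is in the cluster of~$s$. Hence the trees have at most $N_i$ edges in total. No triple
is extracted twice, and each extracted triple $(s,v,w)$, except possibly the last, ends up
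with $\{v,w\}$ in~$T_s$. There are thus at most $2N_i+1$ extractions, each costing
$O(\log n)$, and at most as many cursor advances. An arc is offered at most twice per
position of its cursor: once when the cursor arrives there, and once more if it had to
wait. So there are $O(m+N_i)$ calls to $\Offer$, each costing $O(1)$. Setting up the lists
and cursors takes $O(n+m)$ time.
\end{proof}

\section{Girth approximation algorithm}\label{sec:girth}

We now have everything needed for the main theorem, which we recall.

\mainthm*

Algorithm $\ShortCycle$ (Algorithm~\ref{alg:cycle}) calls $\TreesOrCycle$ once per level,
with a separate set of trees for each level. After each call it tests every arc $(x,y)$
against a single tree, that of the root nearest to~$x$. At the end it returns the cycle of
the best chord reported.

\begin{algorithm2e}[ht]
\DontPrintSemicolon
\caption{$\ShortCycle(G,k)$}\label{alg:cycle}
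$\Initialize(G,k)$\;
\For{$i\gets0$ \KwTo $k-1$}{
  $\TreesOrCycle(i)$\;
  \ForEach{arc $(x,y)$ with $h_i(x)<\infty$}{
    \If{$\{x,y\}$ is a chord of $T_{p_i(x)}$}{report this chord\label{line:scan}\;}
  }
}
\Return the cycle of a reported chord of minimum value\;
\end{algorithm2e}

The analysis starts by cutting a cycle in two.

\begin{lemma}\label{lem:cut}
A cycle $C$ of length $g$ can be cut at two vertices $x$ and $y$ into two paths $P$ and
$P'$ such that $\ell(P)\le\frac23g$, and either $\ell(P')\le\frac23g$ or $P'$ is a single
edge.
\end{lemma}

\begin{proof}
Among the paths in $C$ of length at least $g/3$, let $P'$ have the fewest edges. (Removing
a shortest edge from $C$ leaves one such path.) The rest of $C$ is a path $P$ of length at
most $2g/3$. If $P'$ is not a single edge, then it splits into two paths with fewer edges.
Each of them is shorter than $g/3$, so $\ell(P')<2g/3$.
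\end{proof}

\begin{lemma}\label{lem:ratio}
For every choice of the hierarchy, $\ShortCycle$ reports a chord of value at most
$\frac{4k}{3}g$.
\end{lemma}

\begin{proof}
Let $R=2g/3$, so that the required bound is $2kR$. Apply Lemma~\ref{lem:cut} to a shortest
cycle to get $x$, $y$, $P$ and~$P'$. Let $i$ be the largest index with
$\min\{h_i(x),h_i(y)\}\le iR$. It exists because $h_0=0$, and $i<k$ because $h_k=\infty$.
After swapping $x$ and $y$ if necessary,
\[
  h_i(x)\le iR\qquad\text{and}\qquad h_{i+1}(y)>(i+1)R.
\]
If $\tau_i\le kR$, we are done by Lemma~\ref{lem:trees}(a). So assume that $\tau_i>kR$.

Let $s=p_i(x)$ and let $S$ be a shortest path from $s$ to~$x$. Appending to $S$ any path
from $x$ to $y$ of length at most $R$ gives a walk of length at most
$(i+1)R<\min\{\tau_i,h_{i+1}(y)\}$, which lies in $T_s$ by Lemma~\ref{lem:trees}(b). In
particular, $T_s$ contains $S$ and~$P$. Being a tree, it cannot also contain~$P'$, and so
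$\ell(P')>R$. By Lemma~\ref{lem:cut}, $P'$ is the single edge $\{x,y\}$. This edge is a
chord of~$T_s$, so it is reported in line~\ref{line:scan}. Its value is
\[
  d(s,x)+\ell(x,y)+d(s,y)\;\le\;\ell(S)+\ell(P')+\bigl(\ell(S)+\ell(P)\bigr)
  \;\le\;2iR+g\;<\;2(i+1)R\;\le\;2kR.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:time}
$\ShortCycle(G,k)$ runs in $O(kn^{1+1/k}\log n+km)$ expected time.
\end{lemma}

\begin{proof}
$\Initialize$ takes $O(k(m+n\log n))$ time. By Lemmas~\ref{lem:size}
and~\ref{lem:implementation}, each of the $k$ calls to $\TreesOrCycle$ takes
$O(m+n^{1+1/k}\log n)$ expected time. Each scan of the arcs takes $O(m)$ expected time, and
writing down the final cycle takes $O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run $\ShortCycle(G,k')$ with $k'=\min\{k,\lceil\log_2n\rceil\}$. By Lemma~\ref{lem:ratio},
it returns a cycle of length at most $\frac{4k'}{3}g\le\frac{4k}{3}g$. Either $k'=k$ or
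$n^{1/k'}\le2$, so $k'n^{1/k'}\le2kn^{1/k}$. Lemma~\ref{lem:time} now bounds the expected
running time by $O(kn^{1+1/k}\log n+m\cdot\min\{k,\log n\})$.
\end{proof}

\end{document}
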